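\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\fkf}{\mathfrak{f}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\e}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sOB}{\widetilde{\mathcal{O}}_B}
\newcommand{\descartes}{\textsc{descartes}\xspace}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\title{Beyond Worst-Case Analysis of the Descartes Solver:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

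\begin{document}
\maketitle

\begin{abstract}
The \descartes solver for real root isolation runs much faster than its
worst-case bound suggests. Erg\"ur, Tonelli-Cueto and Tsigaridas explained this
by proving that its expected bit complexity is $\sOB(d\tau(1+u)^3+d^2(1+u)^4)$
for random integer polynomials of degree $d$, bitsize $\tau=\Omega(\lg d+u)$ and
uniformity $u$. We give a short proof of their theorem that needs no condition
numbers, Obreshkoff areas or higher moments. Its only analytic tool is the
maximum modulus principle, and its only anti-concentration estimate is a count
of the integers in an interval. It also lowers both exponents of $1+u$ by one.
\end{abstract}

\noindent\textbf{Keywords:} real root isolation, Descartes solver, random
polynomials, smoothed analysis

\section{Introduction}

A worst-case bound describes an algorithm through its hardest inputs, and these
can be very rare. Real root isolation is a good example. The task is to enclose
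the real roots of an integer polynomial in disjoint rational intervals, one for
each root. The \descartes solver~\cite{CA76} does this by bisection. For degree
$d$ and bitsize $\tau$ its worst-case bound is roughly $d^4\tau^2$ bit
operations~\cite{ESY06}, yet it is among the fastest methods in practice.

Erg\"ur, Tonelli-Cueto and Tsigaridas~\cite{ETT22} showed that its expected cost
is roughly $d^2+d\tau$, in a random model broad enough to include smoothed
analysis. We show that their theorem follows from two classical lemmas, each
proved in a few lines, and linearity of expectation.

\subsection{Synopsis of earlier analyses}

Worst-case bounds for the subdivision tree of \descartes appear
in~\cite{KM06,ESY06}. For continuous random coefficients, \cite{EGT10} studies
the Sturm solver, and \cite{TT} bounds the expected tree size of \descartes by
$\OO(s\lg d)$ for polynomials with $s$ terms.

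The proof in~\cite{ETT22} bounds the size of the tree by its depth times its
width. The depth is reduced to a separation bound, and this to a global condition
number. The tail of the condition number comes from a net argument and a discrete
version of a small-ball theorem of Rudelson and Vershynin~\cite{RV15}. The width
is reduced to a count of complex roots through Obreshkoff's theorem, the
subadditivity of sign variations, and a geometric argument that fits Obreshkoff
areas into a family of discs. Higher moments and the Cauchy--Schwarz inequality
then combine the two estimates. The extended version~\cite{ETT25} asks for
randomness in two coefficients rather than four and treats further solvers. For
\descartes it keeps the same plan and the same bound. We know of no other proof.

\subsection{Warm-up: Uniformly distributed coefficients}

The case $u=0$ of the main result contains the following statement.

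\begin{theo}\label{thm:uniform}
Let $\fkf$ have $d+1$ independent coefficients, each uniform among the integers
of $[-2^\tau,2^\tau]$, where $\tau\ge 12\lg d$. Then the expected bit complexity
of \descartes on $\fkf$ is $\sOB(d\tau+d^2)$.
\end{theo}

A logarithmic lower bound on $\tau$ is also assumed where this case is proved
in~\cite[Theorem~4.8]{ETT22}. We claim nothing for smaller $\tau$.

\subsection{The main result in full detail}

\begin{defi}[\cite{ETT22,ETT25}]
A \emph{random bit polynomial} of degree $d$ is a polynomial
$\fkf=\sum_{i=0}^d\fkc_iX^i$ with independent integer-valued coefficients. Its
\emph{bitsize} $\tau$ is the least integer such that almost surely
$|\fkc_i|\le2^\tau$ for all $i$. Its \emph{weight} and \emph{uniformity} are
\[
w:=\max\{\bbP(\fkc_i=a)\mid i\in\{0,d\},\ a\in\mathbb{Z}\},
\qquad
u:=\ln\bigl((2^{\tau+1}+1)\,w\bigr)\ge0 .
\]
\end{defi}

\begin{theo}\label{thm:main}
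Let $\fkf$ be a random bit polynomial of degree $d\ge2$ with
$\tau\ge12\lg d+2u$. To isolate the real roots of $\fkf$, \descartes performs in
expectation $\OO((\lg d+u)^2\lg d)$ subdivisions and
\[
\sOB\bigl(d\,\tau\,(1+u)^2+d^2\,(1+u)^3\bigr)
\]
bit operations.
\end{theo}

\begin{remark}
This contains the main theorem of~\cite[Theorem~1.11]{ETT22}, and its version
in~\cite{ETT25}, where the exponents are $3$ and $4$. In~\cite{ETT22} the maximum
defining $w$ also runs over $i=1$ and $i=d-1$. That can only increase $u$, which
strengthens the hypothesis and weakens the conclusion. The hypothesis is written
there as $\tau=\Omega(\lg d+u)$, with a sufficiently large constant understood:
the proof uses \cite[Corollary~3.4]{ETT22} for fourth moments, which requires
$\tau\ge21\ln(\e d)+2u$. This inequality implies ours.
\end{remark}

\subsection{Overview of main ideas}

If \descartes splits an interval $J$, then the disc with diameter $J$ contains a
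root of $\fkf$ and a root of $\fkf'$. These discs are disjoint within a level of
the tree and nested along its branches. This gives two bounds on the expected
number of splits at each level.

The first uses the root of $\fkf$. Except for two discs per level, all discs lie
inside $\OO(\lg d)$ fixed ones, and each of those contains $\OO(\lg d+u)$ roots
on average. The second uses the root of $\fkf'$. \emph{The derivative does not
depend on $\fkc_0$}, so fewer than $d$ candidates for splitting at level $k$ are
known before $\fkc_0$ is drawn. A candidate is split only if $\fkc_0$ then falls
in a window of length proportional to $2^{-k}$. We sum the first bound over the
top $\OO(\lg d+u)$ levels and the second over the deeper ones.

The ingredients are not new. Lemma~\ref{lem:split} is the one-circle
theorem~\cite{AG98,KM06} applied to a polynomial and its derivative, as in
Eigenwillig~\cite{Eig07}. Charging subdivisions to nearby roots or critical
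points is usual in worst-case analyses~\cite{KM06,ESY06,BK12}.
Lemma~\ref{lem:roots} is a weak form of Jensen's inequality. Its use on discs
shrinking towards $\pm1$ goes back to Littlewood and Offord~\cite{LO39}, and we
take this idea from~\cite[\S3]{ETT22}, whose discs are modelled on those of
Moroz~\cite{Mor21}. Revealing one coefficient last is a standard device of
smoothed analysis, see e.g.~\cite{BV06}. Our contribution is the way these fit
together. Choosing the fixed discs among the discs of the tree makes Obreshkoff's
theory unnecessary, and conditioning on $\fkf'$ does the same for condition
numbers.

\paragraph{Organization.}
Section~\ref{sec:roots} bounds the number of roots in one disc.
Section~\ref{sec:descartes} applies this bound to the solver and proves
Theorem~\ref{thm:main}.

\paragraph{Notation.}
The symbol $\sOB$ refers to bit operations and hides powers of $\lg d$, where
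$\lg=\log_2$. The space of real polynomials of degree at most $d$ is $\Pd$, and
$\|f\|_1$ is the sum of the absolute values of the coefficients of $f$. Intervals
are open, and $I:=(-1,1)$. For an interval $J$, let $\bbD_J$ be the open complex
disc with diameter $J$, and let $\varrho(f,J)$ be the number of roots of $f$ in
$\bbD_J$, with multiplicity. We set $\varrho(0,J):=0$.

\section{Number of complex roots in a disc}\label{sec:roots}

Fix an interval $J\subseteq I$ with midpoint $m$ and radius $r$, and put
\[
\theta(J):=\frac{r}{\dist(J,\{-1,1\})+1/d}=\frac{r}{1+1/d-|m|-r}.
\]

\subsection{Deterministic bound}

\begin{lem}\label{lem:roots}
If $f\in\Pd$ and $\varrho(f,J)\ge n$, then $|f(m)|\le\e\|f\|_1\,\theta(J)^n$.
\end{lem}

\begin{proof}
Write $f=(X-\zeta_1)\cdots(X-\zeta_n)\,g$ with all $\zeta_i\in\bbD_J$. On the
circle $|z|=1+1/d$ we have $|f(z)|\le\e\|f\|_1$ and
$|z-\zeta_i|\ge1+1/d-|m|-r=r/\theta(J)$. The maximum modulus principle gives
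$|g(m)|\le\e\|f\|_1(\theta(J)/r)^n$. Finally, $|m-\zeta_i|<r$ for each $i$.
\end{proof}

\subsection{Probabilistic bound}

\begin{prop}\label{prop:roots}
Let $\fkf$ be a random bit polynomial and $K:=(d+1)\e^{1+u}$. For all $n\ge1$,
\[
\bbP\bigl(\varrho(\fkf,J)\ge n\bigm|\fkc_1,\dots,\fkc_d\bigr)\le w+K\,\theta(J)^n .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:roots}, the event implies
$|\fkf(m)|\le t:=\e(d+1)2^\tau\theta(J)^n$. Since $\fkf(m)-\fkc_0$ is determined
by $\fkc_1,\dots,\fkc_d$, this leaves at most $1+2t$ integer values for $\fkc_0$.
Each has probability at most $w$, and $2^{\tau+1}w\le\e^u$.
\end{proof}

\section{The Descartes solver}\label{sec:descartes}

For $f\in\Pd$ and $J=(a,b)$, let $\var(f,J)$ be the number of sign changes, zeros
being skipped, among the coefficients of
\begin{equation}\label{eq:F}
F(X):=(X+1)^df(\phi(X)),\qquad\text{where }\phi(X):=\frac{aX+b}{X+1}.
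\end{equation}
By Descartes' rule of signs, if $\var(f,J)\le1$, then it equals the number of
roots of $f\neq0$ in $J$, with multiplicity.

The solver first replaces $f$ by its square-free part if $f$ is not square-free.
It then processes $J=I$ as follows. If $\var(f,J)=0$, it discards $J$. If
$\var(f,J)=1$, it outputs $J$. Otherwise it \emph{splits} $J$: it outputs the
midpoint if that is a root, and processes both halves in the same way. The
remaining real roots are found by evaluating $f(\pm1)$ and by running the same
procedure on $X^df(1/X)$. Reversing the coefficients of a random bit polynomial
preserves $\tau$ and $u$, so it suffices to analyze the run on $I$.

Halving $I$ repeatedly $k$ times gives the $2^k$ \emph{dyadic intervals of level
$k$}, each of radius $2^{-k}$. Two dyadic intervals are either nested or
disjoint, and their discs are nested or disjoint accordingly.

We quote two standard facts about costs. Both are deterministic, and
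\cite{ETT22} relies on the same results.

\begin{enumerate}
\item[(C1)] \emph{One split.} For an integer polynomial of degree at most $d$ and
bitsize $\sigma$, the shift $X\mapsto X\pm1$ costs
$\sOB(d^2+d\sigma)$~\cite{GG97}.\footnote{No factor $\lg\sigma$ is needed, since
by linearity the coefficients can be processed $d$ bits at a time.}
At an interval $(a,b)$ of level $k$ the solver holds $2^{kd}f(a+(b-a)X)$, of
bitsize $\OO(\tau+d(k+1))$. Splitting the interval and testing both halves takes
$\OO(1)$ shifts, reversals and scalings of $X$ by $1/2$. So it costs
$\sOB(d\tau+d^2(k+1))$. The initial test of $I$ costs $\sOB(d\tau+d^2)$.

\item[(C2)] \emph{The worst case.} On a square-free input of bitsize $\sigma$,
the solver uses $\OO(d^4\sigma^2)$ bit operations up to logarithmic
factors~\cite{ESY06}. The square-free part of an input of bitsize $\tau$ has
bitsize $\sigma=\OO(d+\tau)$ and can be computed within the same
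bound~\cite[Ch.~6]{GG13}. So for $\tau\ge12\lg d$ every run costs at most
$d^6\tau^{\OO(1)}$.
\end{enumerate}

\begin{remark}
As in~\cite{ETT22}, a square-free input is not charged for a square-freeness
test. No such test is needed. Whenever the subdivision of $f$ itself halts, its
output is correct. One may therefore run it in alternation with the version that
starts from the square-free part, which at most doubles the cost.
\end{remark}

\subsection{Sign variations and critical points}

\begin{lem}\label{lem:split}
If $f\in\Pd$ and $\var(f,J)\ge2$, then $\varrho(f,J)\ge1$ and $\varrho(f',J)\ge1$.
\end{lem}

\begin{proof}
Write $F=\sum_{i=0}^d\binom di\beta_iX^i$. Differentiating~\eqref{eq:F} gives
\[
G:=(a-b)(X+1)^{d-1}f'(\phi(X))=(X+1)F'-dF
=d\sum_{i=0}^{d-1}\binom{d-1}{i}(\beta_{i+1}-\beta_i)X^i .
\]
A sequence $(\beta_i)$ with two sign changes takes both signs and is not
monotone. So each of $F$ and $G$ has coefficients of both signs. Each therefore
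has a root with positive real part, for otherwise it would be a constant times a
product of linear and quadratic factors with nonnegative coefficients. Since
$\phi$ maps the open right half-plane onto $\bbD_J$, these roots give roots of
$f$ and $f'$ in $\bbD_J$.
\end{proof}

\subsection{Complexity estimates for \descartes}

Let $S_k(f)$ be the number of dyadic intervals $J$ of level $k$ with
$\var(f,J)\ge2$. On a square-free $f$, the solver makes at most $S_k(f)$ splits
at level $k$.

\subsubsection{Instance-based estimate}

Let $N:=\lceil\lg d\rceil$. The points $\pm(1-2^{-j})$, $0\le j\le N$, cut $I$
into $2N+2$ dyadic intervals, which we call \emph{blocks}. The two outer blocks
have length $2^{-N}\le1/d$, and the length of any other block equals its distance
to $\{-1,1\}$. Hence $\theta(B)\le1/2$ for every block $B$.

\begin{lem}\label{lem:width}
For all $f\in\Pd$ and $k\ge0$, we have $S_k(f)\le2+\sum_B\varrho(f,B)$, where $B$
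runs over the blocks.
\end{lem}

\begin{proof}
Every block is one half of a dyadic interval with an endpoint at $\pm1$. A dyadic
interval lying in no block strictly contains a block, so it too has an endpoint
at $\pm1$. Level $k$ has at most two such intervals. The other intervals counted
by $S_k(f)$ have disjoint discs. Each of these discs lies in some $\bbD_B$ and,
by Lemma~\ref{lem:split}, contains a root of $f$.
\end{proof}

\subsubsection{Expected complexity estimates}

Let $\fkf$ be as in Theorem~\ref{thm:main}, and put
$L:=\lceil\lg(d^2K)\rceil=\OO(\lg d+u)$. We have $w\le\e^u2^{-\tau}$ and
$2^L\le9d^3\e^u$, while the hypothesis on $\tau$ gives $d^9\e^u\le2^{3\tau/4}$.
Therefore
\begin{equation}\label{eq:small}
dw\le2^{L-\tau}\le9\,d^{-6}\,2^{-\tau/4}\le1 .
\end{equation}

\begin{prop}\label{prop:level}
For $0\le k\le\tau$,
\[
\bbE\,S_k(\fkf)\le\min\bigl\{\,2+(2N+2)(L+2),\ 2^{L+1-k}\,\bigr\}.
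\]
\end{prop}

\begin{proof}
For a block $B$, Proposition~\ref{prop:roots} and~\eqref{eq:small} give
\[
\bbE\,\varrho(\fkf,B)=\sum_{n=1}^d\bbP(\varrho(\fkf,B)\ge n)
\le dw+\sum_{n\ge1}\min\{1,2^{L-n}\}\le L+2 .
\]
With Lemma~\ref{lem:width}, this proves the first bound.

For the second, condition on $\fkc_1,\dots,\fkc_d$. This fixes $\fkf'$, and with
it the intervals $J$ of level $k$ such that $\varrho(\fkf',J)\ge1$. There are
fewer than $d$ of them, because their discs are disjoint. By
Lemma~\ref{lem:split}, only these intervals can be counted by $S_k(\fkf)$, and
only when $\varrho(\fkf,J)\ge1$. Since $\theta(J)\le d\,2^{-k}$,
Proposition~\ref{prop:roots} with $n=1$ yields
\[
\bbE\,S_k(\fkf)\le d\,(w+Kd\,2^{-k})\le2^{L-\tau}+2^{L-k}\le2^{L+1-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $\fkf$ \emph{exceptional} if it is not square-free or if $S_\tau(\fkf)\ge1$.
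In the first case $-\fkc_0$ is one of the fewer than $d$ critical values of
$\fkf-\fkc_0$, which has probability at most $dw$. The second case has
probability at most $\bbE\,S_\tau(\fkf)\le2^{L+1-\tau}$. By~\eqref{eq:small}
and~(C2), exceptional inputs contribute at most
\[
27\,d^{-6}\,2^{-\tau/4}\cdot d^6\tau^{\OO(1)}=\OO(1)
\]
to the expected cost, and hence also to the expected number of splits.

On any other input, the solver works with $\fkf$ itself and splits only at levels
$k<\tau$. Using the first bound of Proposition~\ref{prop:level} for $k\le L$ and
the second for $k>L$, we get
\[
\sum_{k<\tau}\bbE\,S_k(\fkf)=\OO(NL^2),
\qquad
\sum_{k<\tau}(k+1)\,\bbE\,S_k(\fkf)=\OO(NL^3).
\]
The first sum is the claimed bound on the number of subdivisions. By~(C1), these
inputs contribute $\sOB(d\tau\,NL^2+d^2NL^3)$ to the expected cost. As
$N=\OO(\lg d)$ and $L=\OO((1+u)\lg d)$, this is
$\sOB(d\tau(1+u)^2+d^2(1+u)^3)$.
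\end{proof}

\end{document}
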